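\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bekr}{\binom{n-1}{k-1}}
\newcommand{\card}[1]{\left| #1 \right|}

\title{Local stability for Erd\H{o}s--Ko--Rado and Stahl's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$m$-fold colouring} of a graph gives each vertex $m$ colours, with no colour shared by adjacent vertices. In 1976 Stahl conjectured that, for $0 \le r < k$, the least number of colours in a $(qk-r)$-fold colouring of the Kneser graph $K(n,k)$ is $qn - 2r$. This would determine exactly when there is a homomorphism between two Kneser graphs. Writing $d = n - 2k$, the conjecture is known to hold for $r \le k/d$.

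The removal lemma of Das and Tran shows that an intersecting family of nearly maximum size is close to a star. We prove a local counterpart, which applies to smaller families that may be far from every star. It shows that the boundary of such a family meets a random set of coordinates almost as often as the boundary of a star does.

We deduce Stahl's conjecture for every $q$ and all $r \le k - C\sqrt{kd \log (n/d)}$, where $C$ is an absolute constant. When $n = (2+o(1))k$, this gives the exact answer for all but a vanishing proportion of the values of $r$, and solves the homomorphism problem asymptotically. The remaining values of $r$ are left open.
\end{abstract}

\section{Introduction} \label{sec:intro}

The Kneser graph $K(n,k)$ has the $k$-subsets of $[n]$ as its vertices, with edges joining disjoint sets. Two classical theorems describe it for $n \ge 2k$. Erd\H{o}s, Ko and Rado~\cite{ekr61} showed that its largest independent sets have size $\bekr$, and Lov\'asz~\cite{lov78} showed that its chromatic number is $n - 2k + 2$. A fifty-year-old conjecture of Stahl interpolates between the two results. In this paper we prove a local stability theorem for intersecting families, and use it to establish almost all cases of this conjecture when $n = (2+o(1))k$. We first review what is known.

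\subsection{Multicolourings of Kneser graphs} \label{subsec:intro1}

An \emph{$m$-fold colouring} of a graph $G$ with $N$ colours assigns an $m$-subset of $[N]$ to every vertex, so that adjacent vertices receive disjoint sets. In other words, it is a homomorphism $G \to K(N,m)$. The least such $N$ is the \emph{multichromatic number} $\chi_m(G)$. Thus to find $\chi_m(K(n,k))$ is to decide which Kneser graphs admit homomorphisms to which others.

Repeating the identity colouring $q$ times gives $K(n,k) \to K(qn,qk)$. Stahl~\cite{sta76} also constructed a homomorphism $K(N,m+1) \to K(N-2,m)$. Together these give
\begin{equation} \label{eqn:stahl}
\chi_{qk-r}(K(n,k)) \le qn - 2r \quad \textrm{and} \quad \chi_{m+1}(K(n,k)) \ge \chi_m(K(n,k)) + 2
\end{equation}
for $n \ge 2k$ and $0 \le r < k$. He conjectured that the first bound is always tight.

\begin{conjecture}[Stahl] \label{conj:stahl}
If $n \ge 2k$, $q \ge 1$ and $0 \le r \le k-1$, then $\chi_{qk-r}(K(n,k)) = qn - 2r$.
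\end{conjecture}

By the second inequality in~\eqref{eqn:stahl}, the conjecture gets stronger as $r$ grows. The case $r = 0$ follows from the Erd\H{o}s--Ko--Rado theorem, and the case $q = 1$ from the theorem of Lov\'asz. Stahl proved the conjecture for $n \le 2k+1$ in~\cite{sta76} and for $k \le 3$ in~\cite{sta98}, where he also showed that it is never wrong by more than $k^2 - 3k + 4$. Kincses, Makay, Mar\'oti, Oszt\'enyi and Z\'adori~\cite{kmmoz13} settled it for $K(10,4)$.

The results closest to ours concern small $r$. Throughout the paper we write
\[ d = n - 2k. \]
Oszt\'enyi~\cite{osz20} proved the conjecture for $2k < n < 3k$ and $r < k/d$. Van den Heuvel and Xu~\cite{hx24} gave a short proof for all $n > 2k$ and $r \le k/d$, based on the bound $\chi_m(K(n,k)) \ge mn/k$. Even for $n = 2k+2$, this covers only half of the values of $r$.

\subsection{From global to local stability} \label{subsec:intro2}

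Every colour class in a multicolouring of $K(n,k)$ is an \emph{intersecting} family, meaning that it has no two disjoint members. If few colours are used, the classes must on average be nearly as large as a \emph{star}, the family of all $k$-sets through a fixed \emph{centre}. This invites the use of stability theorems, and the Hilton--Milner theorem~\cite{hm67} has been applied in this way in~\cite{cgj78,hx24,sta98}.

Our starting point is the removal lemma of Das and Tran~\cite{dt16}. Their idea is that a family which nearly attains the eigenvalue bound in $K(n,k)$ has a characteristic function close to an affine function. A theorem of Filmus~\cite{fil16} then places the family close to a star. We quote the case $\ell = 1$, $\beta = 0$ of~\cite[Theorem 1.2]{dt16}.

\begin{theorem}[Das--Tran] \label{thm:dt}
There is an absolute constant $C_0 > 1$ with the following property. Let $k \ge 2$ and $n = 2k + d$ with $d \ge 1$. If $\cF \subset \binom{[n]}{k}$ is an intersecting family of size $(1 - \alpha)\bekr$, where $0 \le \alpha \le \frac{d}{800 C_0^2 n}$, then some star $\cS$ satisfies $\card{\cF \Delta \cS} \le C_0 \frac{\alpha n}{d} \bekr$.
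\end{theorem}

The restriction on $\alpha$ is needed. The sets with at least two elements in $\{1,2,3\}$ form an intersecting family with $\alpha = \frac{d(n-k)}{(n-1)(n-2)}$, which is about $\frac{d}{2n}$ when $d = o(n)$, and this family is far from every star. In a counterexample to Conjecture~\ref{conj:stahl} the values of $\alpha$ would sum to about $rd/k$. When $r$ is close to $k$, this leaves room for linearly many classes of that kind. We therefore need a weaker sense in which all large intersecting families resemble stars.

Given any $\cF \subset \binom{[n]}{k}$ and a $k$-set $A \notin \cF$, call $i \notin A$ \emph{pivotal} at $A$ if $A \cup \{i\}$ contains a member of $\cF$. Let $P_\cF(A)$ be the set of pivotal elements, and put $P_\cF(A) = \emptyset$ when $A \in \cF$. Define
\[ \psi_u(\cF) = \Prb \left( U \cap P_\cF(A) \ne \emptyset \right), \]
where $(A,U)$ is a uniformly random pair of disjoint subsets of $[n]$ with $\card{A} = k$ and $\card{U} = u$. For a star, the event in question is that the centre lies in $U$, and so $\psi_u = \frac{u}{n}$. Our stability theorem says that no large intersecting family does much worse.

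\begin{theorem} \label{thm:local}
There is an absolute constant $C_1$ with the following property. Let $n = 2k+d$ and $1 \le d \le u \le \frac{n}{10}$. If $\cF \subset \binom{[n]}{k}$ is an intersecting family of size $(1-\alpha)\bekr$, then
\[ \psi_u(\cF) \ge \frac{u}{n} \left( 1 - C_1 \alpha \frac{u}{d} \log \frac{n}{d} \right). \]
\end{theorem}

Compared with Theorem~\ref{thm:dt}, the error $\alpha n/d$ has been replaced by $\alpha u/d$, up to a logarithm. The theorem therefore remains informative well beyond the point where $\cF$ stops being close to a star. It also matters that the error is linear in $\alpha$, since we shall sum it over arbitrarily many colours.

Like Das and Tran, we use the slack in the Erd\H{o}s--Ko--Rado bound to control an approximation by affine functions. The difference is that we make this approximation in the link of a random set, and add up the results along a martingale. Decomposing a variance by fixing elements one at a time is a standard device; see Chen and Eldan~\cite{ce22}. The resulting inequality is related to Talagrand's isoperimetric inequality~\cite{tal93} and to its stochastic proof by Eldan and Gross~\cite{eg22}. For our application, however, the leading constant must be exact.

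\subsection{Stahl's conjecture for almost all remainders} \label{subsec:intro3}

Theorem~\ref{thm:local} leads to our main result.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $k, d, q$ be positive integers and let $n = 2k+d$. For every integer $r$ with
\[ 0 \le r \le k - C \sqrt{kd \log \frac{n}{d}}, \]
we have $\chi_{qk-r}(K(n,k)) = qn - 2r$.
\end{theorem}

There is no restriction on $q$. For fixed $d \ge 2$, the theorem extends the known range from $r \le k/d$ to $r \le k - O(\sqrt{k \log k})$. When $d$ tends to infinity and $d = o(k)$, the proportion of remainders covered rises from $o(1)$ to $1 - o(1)$. We do not prove Conjecture~\ref{conj:stahl} in full. The largest remainders are not covered, and the range is empty once $d$ exceeds a small constant multiple of $k$.

In terms of homomorphisms, Stahl's conjecture asserts that $K(2k+d,k) \to K(2m+d',m)$ if and only if $m \le \lfloor d'/d \rfloor k$. The bound $\chi_m(K(n,k)) \ge mn/k$ gives only $m \le (d'/d) k$, which leaves a gap of up to nearly $k$. We close the gap asymptotically whenever $d = o(k)$.

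\begin{corollary} \label{cor:hom}
Let $k \ge 1$, $d' \ge d \ge 1$ and $n = 2k+d$, and let $m^*$ be the largest $m$ for which there is a homomorphism $K(2k+d,k) \to K(2m+d',m)$. Then, with $C$ as in Theorem~\ref{thm:main},
\[ \left\lfloor \frac{d'}{d} \right\rfloor k \le m^* < \left\lfloor \frac{d'}{d} \right\rfloor k + C \sqrt{kd \log \frac{n}{d}}. \]
\end{corollary}

\subsection{Notation and organisation} \label{subsec:intro4}

We let $[n] = \{1, \hdots, n\}$, denote the family of $k$-subsets of $X$ by $\binom{X}{k}$, and abbreviate $S \cup \{i\}$ to $S + i$. Logarithms are natural. For a family $\cG$ of $k$-subsets of some ground set and $\ell \ge k$, we write $\mu_\ell(\cG)$ for the proportion of $\ell$-subsets of that ground set containing a member of $\cG$. In particular, $\mu_k(\cG)$ is the density of $\cG$. The quantity $\psi_u(\cG)$ is likewise computed in the ground set and uniformity of $\cG$.

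Section~\ref{sec:local} is devoted to Theorem~\ref{thm:local}. In Section~\ref{sec:stahl} we apply it to multicolourings, proving Theorem~\ref{thm:main} and Corollary~\ref{cor:hom}. We discuss the cases that remain in Section~\ref{sec:conc}.

\section{The local stability theorem} \label{sec:local}

The main step towards Theorem~\ref{thm:local} is the following lemma, which does not assume that the family is intersecting. It bounds $\psi_u$ from below by the variance of the characteristic function, provided the upper shadows of the family grow slowly. In this lemma $d$ is a free parameter, and need not equal $n - 2k$.

\begin{lemma} \label{lem:shadow}
Let $1 \le d \le k \le \frac{n}{2}$ and $d \le u \le n-k$. Suppose $\cG \subset \binom{[n]}{k}$ has density $\mu$, and that $\mu_{k+d}(\cG) \le \mu + \sigma$. Then
\[ \frac{n}{u} \psi_u(\cG) \ge 4 \mu (1 - \mu) - \frac{u \sigma}{d} \left( 52 + 16 \log \frac{k}{d} \right). \]
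\end{lemma}

We shall need a standard bound on the affine part of a Boolean function. Let $1 \le v \le h$ with $h \ge 2$, let $X$ be a uniformly random $v$-subset of an $h$-element set, and let $x_i$ be the indicator of $i \in X$. For a function $f$ of $X$ with values in $\{0,1\}$, put $\gamma_i = \Exp[f \mid i \in X] - \Exp[f]$, and note that $\sum_i \gamma_i = 0$. Up to a scalar, $L = \sum_i \gamma_i x_i$ is the projection of $f - \Exp[f]$ onto the affine functions. When $h > 2v$, this is its projection onto the least eigenspace of $K(h,v)$, as used in~\cite{dt16}. With $p = v/h$, we have
\[ \Cov(f,L) = p \sum_i \gamma_i^2 \quad \textrm{and} \quad \Var(L) = p \, \frac{h-v}{h-1} \sum_i \gamma_i^2 \le p \sum_i \gamma_i^2. \]
Since $\Var(f) \le \frac14$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{eqn:affine}
\sum_i \gamma_i^2 \le \frac{h}{4v}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
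Write $\mu_j = \mu_j(\cG)$, $P(A) = P_\cG(A)$ and $\psi = \psi_u(\cG)$. The numbers $\mu_j$ are non-decreasing in $j$, and there are at least $d/2$ integers $s$ with $d/2 \le s \le d$. We may therefore fix such an $s$ for which $\ell = k + s$ satisfies
\begin{equation} \label{eqn:level}
\mu_\ell - \mu_{\ell-1} \le \frac{2 \sigma}{d}.
\end{equation}
For $j \ge k$ and a set $S$ with $\card{S} \le j$, let $\varphi_j(S)$ be the probability that a uniformly random $j$-set containing $S$ contains a member of $\cG$.

We first work in the link of a fixed set $S$ of size $t \le k-1$. For $i \notin S$, define
\[ \gamma_i = \varphi_k(S+i) - \varphi_k(S) \quad \textrm{and} \quad \gamma'_i = \varphi_\ell(S+i) - \varphi_\ell(S), \]
and let $Y = Y(S) = \sum_{i \notin S} \gamma_i \gamma'_i$. Each of the vectors $\gamma$ and $\gamma'$ sums to zero. Applying~\eqref{eqn:affine} on the ground set $[n] \setminus S$, with $v = k-t$ and with $v = \ell - t$, and then using Cauchy--Schwarz, we get
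\begin{equation} \label{eqn:Ysmall}
\card{Y} \le \frac{n-t}{4 \sqrt{(k-t)(\ell-t)}}.
\end{equation}

Next we shift $\gamma'$ to obtain non-negative weights. Set
\[ \lambda = \frac{n-k}{n-t}, \qquad w = w(S) = \varphi_\ell(S) - \varphi_{\ell-1}(S), \qquad w_i = \gamma'_i + w = \varphi_\ell(S+i) - \varphi_{\ell-1}(S). \]
We claim that
\begin{equation} \label{eqn:weights}
0 \le w_i \le \lambda + w \quad \textrm{and} \quad \sum_{i \notin S} w_i = (n-t) w.
\end{equation}
The identity holds because $\gamma'$ sums to zero. For the lower bound, take a uniformly random $(\ell-1)$-set containing $S$. Add $i$ to it if $i$ is missing, and add a uniformly random new element otherwise. By symmetry the result is a uniformly random $\ell$-set containing $S+i$, and so $w_i \ge 0$. In particular, $w \ge 0$. For the upper bound, a random $\ell$-set containing $S$ contains $i$ with probability $\frac{\ell-t}{n-t}$. Hence $\varphi_\ell(S) \ge \frac{\ell-t}{n-t} \varphi_\ell(S+i)$, which gives $\gamma'_i \le \frac{n-\ell}{n-t} \le \lambda$.

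Now let $A$ be a uniformly random $k$-set containing $S$, and put $\pi_i = \Prb(i \in P(A))$. Let $A' = A$ if $i \in A$, and otherwise obtain $A'$ from $A$ by replacing a uniformly random element of $A \setminus S$ with $i$. Then $A'$ is a uniformly random $k$-set containing $S+i$. If $A' \in \cG$ and $A \notin \cG$, then $i$ is pivotal at $A$. It follows that $\gamma_i \le \pi_i$. As $\gamma$ sums to zero and the weights are non-negative,
\[ Y = \sum_{i \notin S} w_i \gamma_i \le \sum_{i \notin S} w_i \pi_i =: T. \]

Given $A$, let $U$ be a uniformly random $u$-subset of $[n] \setminus A$, and let $\psi(S)$ be the probability that $U$ meets $P(A)$. We estimate $\psi(S)$ by applying the second moment method to
\[ W = \sum_{i \in U \cap P(A)} w_i. \]
Set $\beta = \frac{u}{n-k}$. An element outside $A$ lies in $U$ with probability $\beta$, and two distinct such elements both do so with probability at most $\beta^2$. Thus $\Exp[W] = \beta T$ and, by~\eqref{eqn:weights},
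\[ \Exp[W^2] \le \beta \sum_i w_i^2 \pi_i + \beta^2 \sum_{i} w_i \pi_i \sum_{i'} w_{i'} \le \beta T \big( \lambda + w + \beta (n-t) w \big) \le \beta T \lambda (1 + \theta), \]
where $\theta = 2 \beta (n-t) w / \lambda$. In the last step we used $\beta(n-t) \ge u \ge 1$. If $Y > 0$, then $T > 0$ and
\[ \psi(S) \ge \Prb(W > 0) \ge \frac{\Exp[W]^2}{\Exp[W^2]} \ge \frac{\beta Y}{\lambda (1 + \theta)} \ge \frac{\beta}{\lambda} (1 - \theta) Y. \]
Hence $Y \le \frac{\lambda}{\beta} \psi(S) + \theta \card{Y}$, and this inequality is trivially true when $Y \le 0$ as well. Since $k \le \frac{n}{2}$, we have $\theta = 2uw \frac{(n-t)^2}{(n-k)^2} \le 8uw$. Together with~\eqref{eqn:Ysmall}, this yields
\begin{equation} \label{eqn:onestep}
\frac{Y(S)}{n-t} \le \frac{(n-k)^2}{u (n-t)^2} \, \psi(S) + \frac{2u \, w(S)}{\sqrt{(k-t)(\ell-t)}}.
\end{equation}

It remains to add up these estimates. Let $\emptyset = S_0 \subset S_1 \subset \hdots \subset S_k$ be obtained by adding one uniformly random new element at a time. Both $\varphi_k(S_t)$ and $\varphi_\ell(S_t)$ are martingales, and the conditional expectation of the product of their next increments, given $S_t$, is $Y(S_t)/(n-t)$. Therefore
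\[ \sum_{t=0}^{k-1} \frac{\Exp[Y(S_t)]}{n-t} = \Cov \big( \varphi_k(S_k), \varphi_\ell(S_k) \big) = \mu (1 - \mu_\ell) \ge \mu(1-\mu) - \sigma. \]
The second equality holds because $\varphi_k(S_k)$ is the indicator of $S_k \in \cG$, and $\varphi_\ell(S_k) = 1$ on that event. For every $t$ we have $\Exp[\psi(S_t)] = \psi$ and $\Exp[w(S_t)] = \mu_\ell - \mu_{\ell-1}$. Moreover,
\[ \sum_{t=0}^{k-1} \frac{(n-k)^2}{(n-t)^2} \le (n-k)^2 \left( \frac{1}{n-k} - \frac{1}{n} \right) = \frac{k(n-k)}{n} \le \frac{n}{4} \]
and
\[ \sum_{t=0}^{k-1} \frac{1}{\sqrt{(k-t)(\ell-t)}} \le \sum_{j=1}^{s} \frac{1}{\sqrt{js}} + \sum_{j=s+1}^{k} \frac{1}{j} \le 2 + \log \frac{k}{s} \le 3 + \log \frac{k}{d}. \]
Taking expectations in~\eqref{eqn:onestep}, summing over $t$ and using~\eqref{eqn:level}, we arrive at
\[ \mu(1-\mu) - \sigma \le \frac{n}{4u} \psi + \frac{4 u \sigma}{d} \left( 3 + \log \frac{k}{d} \right). \]
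The lemma follows on multiplying by four and noting that $\sigma \le u \sigma / d$.
\end{proof}

For an intersecting family we can take $\sigma$ to be of order $\alpha + \frac{d}{n}$. The second term is present even for a star. It is harmless when $\alpha$ has order at least $\frac{d}{n}$, but for smaller $\alpha$ it would spoil the linear error that we need. This is exactly the range in which Theorem~\ref{thm:dt} applies. There we use the removal lemma to find a centre, and apply Lemma~\ref{lem:shadow} separately to the sets that contain it and the sets that do not.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The Erd\H{o}s--Ko--Rado theorem gives $\alpha \ge 0$. Our assumptions imply that $n \ge 10$, $k \ge 0.45n$, $d \le k-1$ and $n - k - u \ge 0.4n$. Put
\[ E = 42 \frac{u}{d} \log \frac{n}{d} \quad \textrm{and} \quad \rho = \frac{1}{800 C_0^2}. \]
As $\log \frac{n}{d} > 2$, the error term in each application of Lemma~\ref{lem:shadow} below is at most $E \sigma$. We shall prove that $\frac{n}{u} \psi_u(\cF) \ge 1 - 4E\alpha/\rho$, which gives the theorem with $C_1 = 168/\rho$.

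Suppose first that $\alpha > \rho d/n$. The density of $\cF$ is $\mu = (1-\alpha)\frac{k}{n}$. If an $(n-k)$-set contains a member of $\cF$, then its complement is not in $\cF$, and so $\mu_{k+d}(\cF) \le 1 - \mu$. We may thus apply Lemma~\ref{lem:shadow} with
\[ \sigma = 1 - 2\mu = \frac{d}{n} + \frac{2k\alpha}{n} \le \frac{2\alpha}{\rho}. \]
Since $4\mu(1-\mu) = 1 - \sigma^2 \ge 1 - \sigma$, we obtain $\frac{n}{u} \psi_u(\cF) \ge 1 - (E+1)\sigma \ge 1 - 4E\alpha/\rho$, as required.

Now suppose that $\alpha \le \rho d/n$. Let $\cS$ be the star given by Theorem~\ref{thm:dt}, whose centre we may take to be $n$. Define two families on the ground set $[n-1]$ by
\[ \cF_0 = \{ F \in \cF : n \notin F \} \quad \textrm{and} \quad \cF_1 = \{ F \setminus \{n\} : n \in F \in \cF \}, \]
and denote their densities by $a$ and $1-b$ respectively. As $\binom{n-1}{k} \ge \bekr$, Theorem~\ref{thm:dt} shows that
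\[ a, b \le C_0 \frac{\alpha n}{d} \le \frac{1}{800}. \]

Every member of $\cF_0$ meets every member of $\cF_1$. Taking complements in $[n-1]$, we deduce that $\mu_{k+d}(\cF_0) \le b$ and $\mu_{k-1+d}(\cF_1) \le 1-a$. Both families therefore satisfy the hypothesis of Lemma~\ref{lem:shadow} with $\sigma = b - a$. Counting the members of $\cF$ gives $1 - \alpha = 1 - b + a \frac{n-k}{k}$, and hence
\[ \sigma = \alpha + \frac{ad}{k} \le \alpha + C_0 \alpha \frac{n}{k} \le 4 C_0 \alpha. \]
Lemma~\ref{lem:shadow}, applied on the ground set $[n-1]$, now gives
\begin{equation} \label{eqn:halves}
\frac{n}{u} \psi_u(\cF_0) \ge 3a - E\sigma \quad \textrm{and} \quad \frac{n}{u} \psi_u(\cF_1) \ge 3b - E\sigma.
\end{equation}

We estimate $\psi_u(\cF)$ according to the position of $n$ relative to the random pair $(A,U)$.
\begin{itemize}
\item With probability $\frac{u}{n}$ we have $n \in U$, and then $A$ is uniform in $\binom{[n-1]}{k}$. The element $n$ is pivotal at $A$ unless $A \in \cF_0$ or $A$ contains no member of $\cF_1$. These events have probabilities $a$ and at most $b$ respectively.
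\item With probability $\frac{k}{n} \ge \frac25$ we have $n \in A$. Then $P_{\cF_1}(A \setminus \{n\}) \subset P_\cF(A)$, so $U$ meets $P_\cF(A)$ with conditional probability at least $\psi_u(\cF_1)$.
\item With probability $\frac{n-k-u}{n} \ge \frac25$ we have $n \notin A \cup U$. Then $P_{\cF_0}(A) \subset P_\cF(A)$, so the conditional probability is at least $\psi_u(\cF_0)$.
\end{itemize}
Combining the three cases with~\eqref{eqn:halves}, we find
\[ \frac{n}{u} \psi_u(\cF) \ge 1 - a - b + \frac25 \left( 3a + 3b - 2E\sigma \right) \ge 1 - E\sigma \ge 1 - 4 C_0 E \alpha. \]
Since $C_0 \le 1/\rho$, this completes the proof.
\end{proof}

\section{Multichromatic numbers of Kneser graphs} \label{sec:stahl}

We now turn to Theorem~\ref{thm:main}. The plan is to count the colours with a pivotal element in a random set $U$. Theorem~\ref{thm:local} shows that a colouring with $N$ colours has nearly $Nu/n$ of these on average. The next lemma shows that a counterexample to Stahl's conjecture never has many more than $(q-1)u$. Its pigeonhole step is the source of the rounding in Corollary~\ref{cor:hom}.

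\begin{lemma} \label{lem:window}
Let $n = 2k+d$ with $d \ge 1$, and let $\cF_1, \hdots, \cF_N$ be the colour classes of an $m$-fold colouring of $K(n,k)$ with $N \le 2m + qd - 1$. If $A$ and $U$ are disjoint subsets of $[n]$ with $\card{A} = k$ and $\card{U} = u \ge d$, then at most $(q-1)u + d - 1$ colours $j$ satisfy $U \cap P_{\cF_j}(A) \ne \emptyset$.
\end{lemma}

\begin{proof}
Assign each such colour $j$ to one element of $U \cap P_{\cF_j}(A)$, and let $c_i$ be the number of colours assigned to $i$. Let $D \subset U$ consist of $d$ elements with the largest values of $c_i$. Then $B = [n] \setminus (A \cup D)$ is a $k$-set disjoint from $A$, so exactly $2m$ colours appear on $A$ or $B$.

Suppose $j$ is assigned to some $i \in D$. As $i$ is pivotal at $A$, the colour $j$ does not appear on $A$, but does appear on some $k$-subset of $A + i$. That subset is disjoint from $B$, so $j$ does not appear on $B$ either. It follows that
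\[ \sum_{i \in D} c_i \le N - 2m \le qd - 1. \]
In particular $c_i \le q-1$ for some $i \in D$, and by the choice of $D$ the same bound holds for all $i \in U \setminus D$. Hence $\sum_{i \in U} c_i \le qd - 1 + (q-1)(u-d) = (q-1)u + d - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C = \max(15, 2C_1 + 1)$ and write $\Lambda = \log \frac{n}{d}$. Since $r \ge 0$, our hypothesis implies $C^2 d \Lambda \le k$. The quantity $d\Lambda = d \log \left( 1 + \frac{2k}{d} \right)$ is increasing in $d$, and exceeds $\frac{k}{200}$ when $d = \frac{k}{200}$. We must therefore have $d < \frac{k}{200} < \frac{n}{400}$, and in particular $\Lambda > 1$ and $n < 3k$. Set
\[ u = \left\lceil \sqrt{dn/\Lambda} \right\rceil. \]
As $\Lambda \le \frac{n}{d}$, we have $1 \le d \le \sqrt{dn/\Lambda} \le u \le 2\sqrt{dn/\Lambda} \le \frac{n}{10}$, so Theorem~\ref{thm:local} is available for this $u$.

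The upper bound on $\chi_{qk-r}(K(n,k))$ is given by~\eqref{eqn:stahl}. For the lower bound, let $m = qk - r$ and $N = qn - 2r - 1$, and suppose for a contradiction that $K(n,k)$ has an $m$-fold colouring with $N$ colours. Let $\cF_1, \hdots, \cF_N$ be the colour classes, some of which may be empty, and write $\card{\cF_j} = (1 - \alpha_j) \bekr$. Each $k$-set lies in exactly $m$ classes, so
\[ \sum_{j=1}^N \alpha_j = N - \frac{mn}{k} = \frac{rd}{k} - 1 < d. \]
Summing the bound of Theorem~\ref{thm:local} over the colours gives
\begin{equation} \label{eqn:lower}
\frac{n}{u} \sum_{j=1}^N \psi_u(\cF_j) \ge N - C_1 \frac{u}{d} \Lambda \sum_{j=1}^N \alpha_j \ge N - C_1 u \Lambda.
\end{equation}
On the other hand, $N = 2m + qd - 1$. Averaging Lemma~\ref{lem:window} over all pairs $(A,U)$ gives
\begin{equation} \label{eqn:upper}
\frac{n}{u} \sum_{j=1}^N \psi_u(\cF_j) \le (q-1)n + \frac{dn}{u}.
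\end{equation}
Now $N - (q-1)n = n - 2r - 1 \ge 2(k-r)$. Comparing~\eqref{eqn:lower} with~\eqref{eqn:upper}, we conclude that
\[ 2(k-r) \le C_1 u \Lambda + \frac{dn}{u} \le (2C_1 + 1) \sqrt{dn\Lambda} < 2C \sqrt{kd\Lambda}, \]
contrary to our assumption on $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Let $q = \lfloor d'/d \rfloor$. We have $K(n,k) \to K(2qk + qd, qk)$ and $qd \le d'$, so $m^* \ge qk$. For the upper bound, let $t$ be the smaller of $k$ and $\big\lceil C\sqrt{kd \log (n/d)} \big\rceil$. Then
\[ \chi_{qk+t}(K(n,k)) = (q+1)n - 2(k-t) = 2(qk+t) + (q+1)d, \]
by Theorem~\ref{thm:main} if $t < k$, and by the known case $r = 0$ of Conjecture~\ref{conj:stahl} if $t = k$. The second inequality in~\eqref{eqn:stahl} now shows that $\chi_m(K(n,k)) \ge 2m + (q+1)d > 2m + d'$ for every $m \ge qk + t$. Hence $m^* \le qk + t - 1$.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

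We have shown that the method behind the removal lemma of Das and Tran~\cite{dt16} can be localised, and that its local form determines $\chi_{qk-r}(K(n,k))$ for almost every $r$ when $n = (2+o(1))k$. Two parts of Stahl's conjecture lie beyond our argument.

The first consists of the last $O(\sqrt{kd \log (n/d)})$ remainders. We expect that the logarithm, which comes from summing~\eqref{eqn:onestep}, can be removed. The square root seems a more serious obstacle, as it arises from balancing the errors in~\eqref{eqn:lower} and~\eqref{eqn:upper}. Our proof uses no topology, whereas the case $q = 1$, $r = k-1$ of the conjecture is the theorem of Lov\'asz. A complete solution may well have to combine the two kinds of argument. As a first step, one could ask whether $m^* \le \lfloor d'/d \rfloor k + O(1)$ in Corollary~\ref{cor:hom} when $d$ and $d'$ are fixed.

A similar square root appears in the problem of Leader and Long~\cite{ll14} on antipodal geodesics in two-coloured hypercubes, where Hollom~\cite{hol26} found a geodesic with $O(\sqrt{n})$ colour changes. We do not use his result, but the analogy between that problem and the case $d = 2$ of Stahl's conjecture suggested that an error of this order might be attainable. It would be interesting to know whether the two problems are formally related.

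The second part concerns larger $d$, such as $n = 3k$. Here Lemma~\ref{lem:window} forces $U$ to occupy a constant proportion of the ground set, and localising no longer gains more than a constant factor. Does Stahl's conjecture hold for $r \le (1 - o(1))k$ in this range too?

\end{document}
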